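\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\ch}{\operatorname{ch}}

\title[Instanton counting for simply-laced groups]{Instanton counting for simply-laced groups: the first correction to the Nekrasov--Shatashvili limit and the gravitational couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the instanton partition function of pure $\mathcal{N}=2$ gauge theory with a simply-laced gauge group.
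We determine the first correction in $\e_2$ to its Nekrasov--Shatashvili limit, exactly in $\e_1$: it is half the logarithm of the Jacobian of the quantum Coulomb moduli.
We also prove that the two gravitational couplings are the square root of $\det(\partial u/\partial a)$ and the eighth root of the discriminant of the Seiberg--Witten geometry.
This settles the conjectural formulas for these couplings for all groups of type $A$, $D$ and $E$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Nekrasov's partition function $Z(a,\e_1,\e_2;Q)$ is the generating series of the equivariant volumes of the moduli spaces of framed instantons on $\C^2$ (\cite{Ne}).
The leading term of $\log Z$ as $\e_1,\e_2\to0$ is the Seiberg--Witten prepotential (\cite{NY1}, \cite{NO}, \cite{BE}).
Its leading term as $\e_2\to0$ with $\e_1$ fixed, called the Nekrasov--Shatashvili limit, is described by quantum periods (\cite{NS}, \cite{MiM}).
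In this paper, we find the next term in both limits for every simply-laced gauge group.

In the first limit, the next term consists of two functions $A$ and $B$, the gravitational couplings, which give the measure of the $u$-plane integral in Donaldson theory.
Witten \cite{Wi}, Moore--Witten \cite{MW}, Losev--Nekrasov--Shatashvili \cite{LNS} and Mari\~no--Moore \cite{MM} predicted that, up to constant factors,
\begin{equation}\label{e:conj}
e^{A}=\det(\partial u_i/\partial a_j)^{1/2},\qquad e^{B}=\Delta^{1/8},
\end{equation}
where the $u_i$ are the Coulomb moduli and $\Delta$ is the discriminant.
In \cite[\S7]{NY2}, Nakajima--Yoshioka, in a calculation done with Nekrasov, derived these formulas from $Z$ for $SU(2)$.
In \cite{MMZ}, Manschot--Moore--Zhang tested them for $SU(2)$ with matter, and for the perturbative part of the $SU(N)$ theory.
In higher rank they are used as an input; see \cite{FS} for a recent instance.
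On the line $\e_1+\e_2=0$, which sees only $A-\frac23B$, the partition function of type $A$ is related to topological recursion (\cite{BBCC}).
For the second limit, Bourgine--Fioravanti \cite{BF1}, \cite{BF2} studied the next term for $U(N)$ by a Mayer expansion.
Their expression involves the Fredholm determinant of an integral operator, together with further terms.
We are not aware of an earlier closed formula.

\medskip

We now state the results.
Let $G$ be a simply connected, almost simple complex group of type $A$, $D$ or $E$, with rank $r$, Coxeter number $h$, Cartan subalgebra $\h$ and root system $R$.
We identify $\h$ with $\h^*$ so that $(\alpha,\alpha)=2$ for $\alpha\in R$.
Let $p_1=\frac12(a,a),p_2,\dots,p_r$ be basic Weyl invariants on $\h$, of degrees $d_1,\dots,d_r$, where $d_r=h$ and $d_i<h$ for $i<r$.
We set $\pi(a)=\prod_{\alpha>0}\alpha(a)$ and define the polynomial $\delta$ by $\delta(p(a))=\pi(a)^2$.

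Let $\Bun^d$ be the moduli space of $G$-bundles on $\mathbb{P}^2$ of instanton number $d$, trivialized on the line at infinity $\ell_\infty$.
Let
$$
\mathcal{U}^d=\bigsqcup_{d'\leqq d}\Bun^{d'}\times S^{d-d'}\C^2
$$
be its Uhlenbeck space (\cite{BFG}).
The product $\mathbb{T}$ of the maximal torus of $G$ and $(\C^*)^2$ acts on $\mathcal{U}^d$ with a unique fixed point $0$.
We write $(a,\e_1,\e_2)$ for a point of its Lie algebra.
The rational function $Z_d=\int_{\mathcal{U}^d}1$ is defined by $[\mathcal{U}^d]=Z_d\,[0]$ in localized equivariant homology, and $Z=\sum_{d\geqq0}Z_dQ^d$.
All identities below are identities of formal power series.
We write
\begin{equation}\label{e:NS}
\log Z=-\frac{F(a,\e_1;Q)}{\e_1\e_2}+F_1(a,\e_1;Q)+O(\e_2).
\end{equation}

Set $t=\Lambda(z+z^{-1})$, where $\Lambda^2=cQ$ and the constant $c\neq0$ depends on the normalization of $p_r$ (Theorem \ref{t:BFN}).
A prime denotes $z\,d/dz$, and $\CT$ denotes the constant term in $z$.
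Let $M_i(\mu)=p_i(\mu)+O(\e_1)$ be the components of the Miura transformation; they are differential polynomials in an $\h$-valued function $\mu(z)$ (see Section \ref{ss:W}).
The quantum Coulomb moduli $u_i(a,\e_1;Q)=p_i(a)+O(Q)$ are determined, together with $\mu=a+O(\Lambda)$, by
\begin{equation}\label{e:Miura}
M_i(\mu)=u_i+\delta_{ir}\,t\quad(1\leqq i\leqq r),\qquad \CT\mu=a.
\end{equation}
They are Weyl invariant, so we may regard them as functions of $p_1,\dots,p_r$.

\begin{thm}[Theorem \ref{t:main}]\label{t:01}
For every simply-laced $G$, we have
$$
F_1(a,\e_1;Q)=\frac12\log\det\left(\frac{\partial u_i}{\partial p_j}\right).
$$
\end{thm}

For $G=SL_2$ we have $c=1$, and $u$ is the eigenvalue of the Mathieu equation $\e_1^2\psi''=(u+t)\psi$ with Floquet exponent $\alpha(a)/2\e_1$.
Thus $u=p+2Q/(4p-\e_1^2)+\cdots$, and Theorem \ref{t:01} gives $F_1=-4Q/(4p-\e_1^2)^2+\cdots$.
This agrees with $Z_1=2/\bigl(\e_1\e_2((\e_1+\e_2)^2-4p)\bigr)$.

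\medskip

We turn to the gravitational couplings.
Their instanton parts are defined by
\begin{equation}\label{e:AB}
\e_1\e_2\log Z=-F_0+(\e_1+\e_2)H+\e_1\e_2A^{\rm inst}+\frac{\e_1^2+\e_2^2}{3}B^{\rm inst}+\cdots.
\end{equation}
At $\e_1=0$, the system \eqref{e:Miura} describes the Seiberg--Witten curve of Martinec--Warner \cite{MaW} and its periods, and $u^0=u|_{\e_1=0}$ are the usual Coulomb moduli.
With $e_r=(0,\dots,0,1)$, the discriminant is
$$
\Delta(u,\Lambda)=\delta(u+2\Lambda e_r)\,\delta(u-2\Lambda e_r).
$$

\begin{thm}[Theorem \ref{t:AB}]\label{t:02}
For every simply-laced $G$, we have $H=0$ and
$$
A^{\rm inst}=\frac12\log\det\left(\frac{\partial u^0_i}{\partial p_j}\right),\qquad
B^{\rm inst}=\frac18\log\frac{\Delta(u^0,\Lambda)}{\pi(a)^4}.
$$
\end{thm}

The perturbative parts of $A$ and $B$ are both $\frac12\log\pi(a)$, up to terms independent of $a$.
Since $\det(\partial p/\partial a)$ is a constant multiple of $\pi$, Theorem \ref{t:02} is the prediction \eqref{e:conj}.

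Both theorems are proved by comparing singularities.
In each case, we show that the difference of two expressions has no poles, by a reduction to rank one along each hyperplane where a pole could occur.
The difference has negative degree and therefore vanishes.
We rely on the theorem of Braverman--Finkelberg--Nakajima \cite{BFN} that $Z$ is the norm of a Whittaker vector.
This is the reason why we do not treat groups that are not simply laced.

\medskip

The plan of the paper is the following.
In Section 1, we recall the Whittaker vector and derive \eqref{e:Miura}.
In Section 2, we describe the poles of $Z$ and their residues.
In Section 3, we prove Theorem \ref{t:01}.
In Section 4, we solve \eqref{e:Miura} to second order in $\e_1$ and prove Theorem \ref{t:02}.

\section{The Whittaker vector and its semiclassical limit}

In this section, we express $Z$ through the $\mathcal{W}$-algebra and identify the $u_i$ with limits of expectation values.
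We set $\hbar=-\e_1\e_2$, $s=\e_1+\e_2$ and $K=\C(a,\e_1,\e_2)$.

\subsection{The $\mathcal{W}$-algebra}\label{ss:W}

Let $\mathcal{H}$ be the Heisenberg vertex algebra over $\C[\e_1,\e_2]$ generated by an $\h$-valued field $J$, whose components $J^\beta=(\beta,J)$ satisfy
$$
[J^\beta_m,J^\gamma_n]=\hbar\,m\,(\beta,\gamma)\,\delta_{m+n,0}.
$$
Its elements are differential polynomials in $J$.
Besides the conformal weight, it has a degree given by $\deg\partial^kJ=\deg\e_i=1$.
For a simple root $\alpha$, let $\mathcal{V}_\alpha$ be the subalgebra generated by the $J^\beta$ with $\beta\perp\alpha$ and by
$$
T_\alpha=\tfrac14(J^\alpha)^2+\tfrac s2\,\partial J^\alpha .
$$
The field $T_\alpha/\hbar$ is a Virasoro field of central charge $13+6(\e_1/\e_2+\e_2/\e_1)$.
The ordered monomials in these generators and their derivatives remain independent modulo $(\e_1,\e_2)$.
Hence $\mathcal{V}_\alpha$ is a direct summand of the graded module $\mathcal{H}$.
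We set $\mathcal{W}=\bigcap_\alpha\mathcal{V}_\alpha$.

We use the following facts (\cite[Chapter 15]{FBZ}, \cite[\S1.3 and Appendix B]{BFN}).
Over $\C(\e_1,\e_2)$, the algebra $\mathcal{W}$ is the principal $\mathcal{W}$-algebra of level $-h-\e_2/\e_1$.
It is freely generated by elements $W^1,\dots,W^r\in\mathcal{W}$, where $W^i$ has weight and degree $d_i$, and
$$
W^i\equiv p_i(J)\mod(\e_1,\e_2),\qquad W^1=\tfrac12(J,J)+s\,\partial J^\rho .
$$
Here $\rho$ is the Weyl vector, and $W^1/\hbar$ is the conformal vector, with modes $L_n$.
Let $\mathcal{F}(a)$ be the Fock module on which $J_0=a+s\rho$, and let $\mathcal{M}(a)$ be the Verma module of $\mathcal{W}$ with the same highest weight.
Then $\mathcal{M}(a)$ depends only on the Weyl orbit of $a$.
Over $K$, it is irreducible and equal to $\mathcal{F}(a)$.

We define $M_i=W^i|_{\e_2=0}$.
By homogeneity, the coefficient of $\e_1^k$ in $M_i$ contains exactly $k$ derivatives.

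It is convenient to write the fields in the coordinate $\log z$.
By the change of coordinate formula \cite[\S6.5]{FBZ}, the field of $v\in\mathcal{H}$ becomes $v[z]=Y(z^{L_0}\mathsf{R}v,z)$, where $\mathsf{R}=\exp(\sum_{n>0}c_nL_n)$ with certain numbers $c_n$.
The operator $\mathsf{R}$ preserves $\mathcal{H}$ and $\mathcal{W}$.
We have
$$
J[z]=a+\sum_{n\neq0}J_nz^{-n},\qquad(\partial v)[z]=v[z]',
$$
and $v\mapsto v[z]$ is multiplicative modulo $\hbar$.
We write $W^i[z]=\sum_nW^i_nz^{-n}$.
These modes differ from the usual ones by modes of elements of $\mathcal{W}$ of smaller weight.

\begin{thm}[{\cite[Theorem 1.4.1]{BFN}}]\label{t:BFN}
There exist a unique vector $w=\sum_d\Lambda^dw_d$ and a unique covector $w^*=\sum_d\Lambda^dw^*_d$ of $\mathcal{M}(a)$ over $K$, with $w_d,w_d^*$ of level $d$ and $w_0,w_0^*$ the normalized highest weight vectors, such that
$$
W^i_nw=\delta_{ir}\delta_{n1}\Lambda w,\qquad w^*W^i_{-n}=\delta_{ir}\delta_{n1}\Lambda w^*\qquad(n>0).
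$$
Moreover $Z=w^*(w)$, where $\Lambda^2=cQ$ for a constant $c\in\C^*$.
\end{thm}

\begin{rem}
The theorem is stated in \cite{BFN} for the usual modes and for a rescaled $W^r$.
The change of modes is harmless: by induction on the weight, the positive modes of all elements of $\mathcal{W}$ of weight less than $h$ annihilate $w$.
The rescaling affects only $c$, which is a priori a function of $\e_1/\e_2$.
But $\hbar\,w_1^*(w_1)$ and $\e_1\e_2Z_1$ are both regular and non-zero at $\e_1=\e_2=0$.
Indeed, the first has the value $(\partial a/\partial p_r,\partial a/\partial p_r)$, and the second is the equivariant multiplicity of the closure of the minimal nilpotent orbit.
So $c$ is a constant.
\end{rem}

\subsection{The limit $\e_2\to0$}

For a product $X$ of modes of elements of $\mathcal{H}$, we set
$$
Z^X=w^*(Xw),\qquad\langle X\rangle=Z^X/Z .
$$
Let $\mathcal{O}$ be the local ring of $\C(a)[\e_1,\e_2]$ at $\e_1=\e_2=0$.
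The argument for the next lemma is familiar from the theory of Airy structures (\cite{KS}, \cite{BBCC}).

\begin{lem}\label{l:exp}
The series $\hbar\log Z$ and $\langle X\rangle$ lie in $\mathcal{O}[[\Lambda]]$, and $\langle X_1X_2\rangle\equiv\langle X_1\rangle\langle X_2\rangle$ modulo $\hbar$.
\end{lem}

\begin{proof}
We regard $\mathcal{F}(a)$ as the polynomial ring in the $J_{-n}$, $n>0$, on which $J_n$ acts as $\hbar n\,\partial/\partial J_{-n}$.
Write $w=e^{\Phi/\hbar}$ with $\Phi=\sum_{d>0}\Lambda^d\Phi_d$.
Conjugation by $e^{\Phi/\hbar}$ replaces $J_n$ with $J_n+n\,\partial\Phi/\partial J_{-n}$.
So the equations for $w$ express $\hbar^{-1}W^i_n\Phi_d$ as a polynomial over $\mathcal{O}$ in the $J_{-k}$ and the derivatives of $\Phi_1,\dots,\Phi_{d-1}$.

On polynomials $\Psi$ of level $d>0$, the map $\Psi\mapsto(\hbar^{-1}W^i_n\Psi)_{i,\,n>0}$ is defined over $\mathcal{O}$.
It is injective at $\e_1=\e_2=0$.
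Indeed, if $n$ is the largest index with $\partial\Psi/\partial J_{-n}\neq0$, then its $(i,n)$-component is $n(\nabla p_i(a),\partial\Psi/\partial J_{-n})$, and the $\nabla p_i(a)$ form a basis.
Hence the map is split injective over $\mathcal{O}$.
By induction, $\Phi$ has coefficients in $\mathcal{O}$.
In the same way, $w^*=w_0^*\,e^{\Phi^*/\hbar}$, where $\Phi^*$ is a series in the $J_n$, $n>0$, with coefficients in $\mathcal{O}$.

Consider the generating function of the normally ordered products,
$$
w^*\bigl(e^{\sum_{n>0}(\xi_n,J_{-n})/\hbar}\,e^{\sum_{n>0}(\xi_{-n},J_n)/\hbar}\,w\bigr).
$$
The two exponentials translate the arguments of $\Phi^*$ and $\Phi$.
By Wick's theorem, the logarithm of this function is a sum over connected graphs, finite at each order in $\Lambda$.
Each vertex carries $\hbar^{-1}$ and each edge carries $\hbar$.
So the logarithm lies in $\hbar^{-1}\mathcal{O}[\xi][[\Lambda]]$.
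Applying the operators $\hbar\,\partial/\partial\xi_n$, we find that the expectation of a normally ordered monomial in the $J_n$ lies in $\mathcal{O}[[\Lambda]]$ and is congruent modulo $\hbar$ to the product of the expectations of its factors.
Since commutators are divisible by $\hbar$, the lemma follows.
\end{proof}

Lemma \ref{l:exp} and the symmetry of $Z$ in $\e_1,\e_2$ justify the expansions \eqref{e:NS} and \eqref{e:AB}.
Let $D=Q\,\partial/\partial Q$, taken with $a$ and $\e_1$ fixed.
The second assertion below is the relation of Matone \cite{Mat}.

\begin{prop}\label{p:u}
We have $u_i=\langle W^i_0\rangle|_{\e_2=0}$ and $u_1=p_1(a)+DF$.
\end{prop}

\begin{proof}
By Theorem \ref{t:BFN}, $\langle W^i[z]\rangle=\langle W^i_0\rangle+\delta_{ir}t$.
By Lemma \ref{l:exp}, the series $\mu=\langle J[z]\rangle|_{\e_2=0}$ and $\langle W_0^i\rangle|_{\e_2=0}$ solve \eqref{e:Miura}.
The solution is unique, because the linearization of \eqref{e:Miura} at $\Lambda=0$ is invertible on each Fourier mode, as we see by setting $\e_1=0$.
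Finally, $W^1_0$ acts at level $d$ by $p_1(a)+\hbar(d-r/24)$.
This gives the second assertion.
\end{proof}

\section{The singularities of the partition function}

In this section, we find the poles of $Z^X$, where $X$ is any product of the zero modes $W^i_0$, including $X=1$.
The result is a residue formula of the kind introduced by Zamolodchikov \cite{Za}.
For $Z$ itself, see Poghossian \cite{Po} in the case of $SU(2)$ and Sysoeva--Bykov \cite{SB} in the case of $SU(N)$.

For $\alpha\in R$ and integers $m,n\geqq1$, we set
$$
\ell^{\alpha}_{m,n}=\alpha(a)-m\e_1-n\e_2 .
$$
Since $Z^X$ is Weyl invariant, it suffices to study these hyperplanes for a simple root $\alpha$, which we fix.
We write $a_\perp$ for the component of $a$ orthogonal to $\alpha$, and set
$$
a^{\pm}=a_\perp+\tfrac12(m\e_1\pm n\e_2)\,\alpha .
$$
Residues are taken in the variable $\alpha(a)$, with $a_\perp,\e_1,\e_2$ fixed.

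\subsection{A recursion for the residues}

\begin{prop}\label{p:rec}
As functions of $a$ over $\C(\e_1,\e_2)$, the coefficients of $Z^X$ have poles only on the hyperplanes $\ell^\beta_{m,n}=0$ with $\beta\in R$.
These poles are simple, and
$$
\Res_{a=a^+}Z^X=C_{m,n}\,Q^{mn}\,Z^X(a^-),\qquad\text{where } C_{m,n}=\Res_{a=a^+}Z_{mn}.
$$
\end{prop}

\begin{proof}
\textbf{Step 1.}
Let $\mathcal{M}_\alpha(a)$ be the $\mathcal{V}_\alpha$-module given by the tensor product of the Virasoro Verma module of highest weight $(s^2-\alpha(a)^2)/4\e_1\e_2$ and the Fock module in the directions orthogonal to $\alpha$.
In monomial bases, the natural map $\mathcal{M}(a)\to\mathcal{M}_\alpha(a)$ has entries polynomial in $(a,\e_1,\e_2)$.

At $\e_1=\e_2=0$, it is the pull-back of functions on based formal arcs under the map $\h/\langle s_\alpha\rangle\to\C^r$ given by $p$, where $s_\alpha$ is the reflection.
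This map is \'etale at a general point of the mirror $\alpha=0$.
So $\mathcal{M}(a)\to\mathcal{M}_\alpha(a)$ is invertible at a general point of $\{\e_1=\e_2=\alpha(a)=0\}$.
Therefore it is invertible at the generic points of the hyperplanes $a=a^+$ and $a=a^-$, both of which contain this locus.

\textbf{Step 2.}
Let $\Gamma$ be the pairing between the right and the left Verma modules.
By Step 1, near the generic point of $a=a^+$ it is the product of the Shapovalov form of the Virasoro algebra and a non-degenerate form.
We apply Kac's determinant formula for the Virasoro algebra.
At $a=a^+$, the radical of $\Gamma$ is the image of an embedding $\iota:\mathcal{M}(a^-)\to\mathcal{M}(a^+)$ which raises the level by $mn$.
The module $\mathcal{M}(a^-)$ is irreducible, and the determinant at level $mn$ has a simple zero.
There is a similar embedding $\iota^*$ of right modules.

The derivative of $\Gamma$ in $\alpha(a)$ restricts to an invariant pairing of the two radicals, which is non-zero at level $mn$.
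It is therefore a non-zero multiple of $\Gamma(a^-)$.
Hence $\Gamma^{-1}$ has a simple pole, and
\begin{equation}\label{e:resG}
\Res_{a=a^+}\Gamma^{-1}=\kappa\,(\iota\otimes\iota^*)\,\Gamma(a^-)^{-1}
\end{equation}
with a scalar $\kappa$ independent of the level.

\textbf{Step 3.}
There are no other poles, by the determinant formula for $\mathcal{W}$ (\cite{Wa}).
We recall the degree count.
Let $N_d$ be the dimension of level $d$, and set $k_d=\sum_{mn\leqq d}N_{d-mn}$.
The determinant of $\mathcal{M}(a)\to\mathcal{F}(a)$ at level $d$ is homogeneous, and at $\e_1=\e_2=0$ it is a non-zero multiple of $\pi^{k_d}$.
The same holds for right modules, so $\det\Gamma$ has degree at most $|R|\,k_d$ in $a$.
By Step 2 and Weyl invariance, it is divisible by $\prod(\ell^\beta_{m,n})^{N_{d-mn}}$, which has this degree.

\textbf{Step 4.}
We regard $w^*$ as a functional on the left Verma module and $w$ as a functional on the right one.
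Their values on the monomial bases are independent of $a$, and
$$
Z^X=(w^*X\otimes w)(\Gamma^{-1}).
$$
This proves the assertions on the poles.
The functional $w^*\circ\iota$ satisfies the Whittaker equations on $\mathcal{M}(a^-)$.
So it is a multiple of $\Lambda^{mn}w^*(a^-)$, and similarly for $w\circ\iota^*$.
Since $X$ commutes with $\iota$, we obtain from \eqref{e:resG} the residue formula with a factor $C_{m,n}$ independent of $X$.
We identify this factor by taking $X=1$ and the coefficient of $Q^{mn}$.
\end{proof}

\subsection{The leading residue}

\begin{prop}\label{p:C}
The residue $C_{m,n}$ is a rational multiple of $1/E_{m,n}$, where
$$
E_{m,n}=\prod_{\substack{-m<i\leqq m,\ -n<j\leqq n\\(i,j)\neq(0,0)}}(i\e_1+j\e_2)
\prod_{\substack{\beta\in R\\(\beta,\alpha)=1}}\ \prod_{i=1}^m\prod_{j=1}^n
\Bigl(\beta(a_\perp)+\bigl(i-\tfrac m2\bigr)\e_1+\bigl(j-\tfrac n2\bigr)\e_2\Bigr).
$$
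\end{prop}

\begin{proof}
Let $\mathbb{T}'\subset\mathbb{T}$ be the subtorus with Lie algebra $\{\ell^\alpha_{m,n}=0\}$.
We pass to a finite cover of it when necessary.
It surjects onto $(\C^*)^2$, so its fixed locus in $\mathcal{U}^{mn}$ is the union of the $(\Bun^d)^{\mathbb{T}'}$ for $d\leqq mn$.

Let $\mathcal{P}\in(\Bun^d)^{\mathbb{T}'}$ with $d>0$.
It is a $\mathbb{T}'$-equivariant bundle.
The subtorus $(\ker\alpha)^\circ$ acts trivially on $\mathbb{P}^2$, so $\mathcal{P}$ reduces to its centralizer.
A framed torus bundle is trivial, so $\mathcal{P}$ reduces further to the subgroup $SL_2$ attached to $\alpha$.
Let $\mathcal{E}$ be the associated bundle of rank two; it has $c_2(\mathcal{E})=d$.
Then $\operatorname{ad}\mathcal{P}$ is the sum of a trivial bundle, $\mathfrak{sl}(\mathcal{E})$, and the bundles $\mathcal{E}\otimes e^{\beta(a_\perp)}$ with $(\beta,\alpha)=1$.

Set $q_i=e^{\e_i}$.
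For an equivariant framed vector bundle $\mathcal{G}$, the groups $H^0$ and $H^2$ of $\mathcal{G}(-\ell_\infty)$ vanish.
Comparing $\mathcal{G}$ with the trivial bundle whose fiber is the framing space $\mathcal{G}_\infty$, we get from the Lefschetz formula
\begin{equation}\label{e:Lef}
\ch H^1(\mathcal{G}(-\ell_\infty))=\frac{\ch\mathcal{G}_\infty-\ch\mathcal{G}_0}{(1-q_1^{-1})(1-q_2^{-1})},
\end{equation}
where $\mathcal{G}_0$ is the fiber at the origin.
The weights of $\mathcal{E}_\infty$ are $\pm\frac12(m\e_1+n\e_2)$, and those of $\mathcal{E}_0$ have the form $\pm\frac12(m'\e_1+n'\e_2)$.
The numerator of \eqref{e:Lef} must vanish at $q_1=1$ and at $q_2=1$.
Hence $|m'|=m$ and $|n'|=n$.
It does not vanish identically, because $\dim H^1(\mathcal{E}(-\ell_\infty))=d>0$.
So the numerators for $\mathcal{E}$ and for $\mathfrak{sl}(\mathcal{E})$ are, respectively,
$$
(q_1^{m/2}-q_1^{-m/2})(q_2^{n/2}-q_2^{-n/2})\qquad\text{and}\qquad(q_1^{m}-q_1^{-m})(q_2^{n}-q_2^{-n}).
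$$
It follows that $d=mn$.
Moreover, the tangent space $H^1(\operatorname{ad}\mathcal{P}(-\ell_\infty))$ has exactly one zero weight, and the product of its other weights is $E_{m,n}$.

Thus the fixed locus consists of $0$ and finitely many one-dimensional $\mathbb{T}$-orbits $O_k$ in the smooth variety $\Bun^{mn}$.
By the localization theorem for $\mathbb{T}'$ (\cite{Br}), we can write
$$
[\mathcal{U}^{mn}]=c_0[0]+\sum_kc_k[\overline{O}_k]
$$
with coefficients regular at the generic point of $\ell^\alpha_{m,n}=0$.
Restricting this identity to $O_k$, we get $c_k\equiv1/E_{m,n}$ modulo $\ell^\alpha_{m,n}$.
Since $[\overline{O}_k]$ is a rational multiple of $[0]/\ell^\alpha_{m,n}$, the proposition follows.
\end{proof}

\begin{cor}\label{c:odd}
The function $\pi(a^+)\,C_{m,n}$ of $(a_\perp,\e_1,\e_2)$ is odd in $\e_2$.
\end{cor}

\begin{proof}
Up to a factor depending only on $a_\perp$, the polynomial $\pi(a^+)$ is the product of the factors of $E_{m,n}$ with $(i,j)=(m,n)$.
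We examine the remaining factors.
Those with $j<n$ are permuted by $\e_2\mapsto-\e_2$.
In the first product, those with $j=n$ give $\prod_{|i|<m}(i\e_1+n\e_2)$, which is odd.
In the second product, those with $j=n$ and $i<m$ are paired by the free involution $(\beta,i)\mapsto(\alpha-\beta,m-i)$.
Each pair has the form $(\frac n2\e_2+\xi)(\frac n2\e_2-\xi)$ with $\xi$ independent of $\e_2$, and is even.
\end{proof}

\section{The first correction to the Nekrasov--Shatashvili limit}

In this section, we prove Theorem \ref{t:01}.
We work over $\Bbbk=\C(\e_1)$ and set
$$
\varrho=e^{2F_1}=\lim_{\e_2\to0}Z(a,\e_1,\e_2)\,Z(a,\e_1,-\e_2).
$$
By Propositions \ref{p:u} and \ref{p:rec}, the coefficients of $\varrho$ and of the $u_i$ have poles only on the hyperplanes $\beta(a)=m\e_1$ with $\beta\in R$ and $m\geqq1$.

We fix $m\geqq1$ and the simple root $\alpha$, and set $y=\alpha(a)-m\e_1$.
A bar denotes the involution $y\mapsto-y$ which fixes $a_\perp$.
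Let $\mathfrak{o}$ be the local ring of $\Bbbk[a]$ at the prime $(y)$, and let $\mathfrak{o}^+$ be its subring of functions even in $y$.
We set $\mathcal{A}=\mathfrak{o}^+[[Q]]$.

\subsection{Cancellation of the poles}

For $g\in\Bbbk(a)[[Q]]$, we define
$$
\theta(g)=\frac{\pi\varrho g-\overline{\pi\varrho g}}{y}.
$$
The cancellation in the next lemma is analogous to Givental's polynomiality condition in Gromov--Witten theory (\cite{Gi}).

\begin{lem}\label{l:cancel}
If $g$ is a monomial in $u_1,\dots,u_r$, then $\theta(g)\in\mathcal{A}$.
\end{lem}

\begin{proof}
Let $X$ be a product of zero modes corresponding to $g$.
Omitting $\e_1$ from the notation, we set
$$
P=\pi(a)\,Z^X(a,\e_2)\,Z(a,-\e_2).
$$
By Lemma \ref{l:exp} and Proposition \ref{p:u}, $P$ is regular along $\e_2=0$, where it equals $\pi\varrho g$.
By Proposition \ref{p:rec}, the only polar divisors of its coefficients that contain $\{y=\e_2=0\}$ are $y=\pm n\e_2$ with $n\geqq1$.
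The poles there are simple.

On $y=n\e_2$ we have $a=a^+$ and $\bar a=a^-$.
The residues of $P$ and $\overline{P}$ there are
\begin{align*}
&\pi(a^+)\,C_{m,n}(\e_2)\,Q^{mn}\,Z^X(a^-,\e_2)\,Z(a^+,-\e_2),\\
-&\pi(a^-)\,C_{m,n}(-\e_2)\,Q^{mn}\,Z^X(a^-,\e_2)\,Z(a^+,-\e_2),
\end{align*}
respectively.
They are equal by Corollary \ref{c:odd}.
So $P-\overline{P}$ has no pole along $y=n\e_2$.
As it is odd in $y$, it has no pole along $y=-n\e_2$ either, and it vanishes along $y=0$.
Hence the coefficients of $(P-\overline{P})/y$ are regular at the generic point of $\{y=\e_2=0\}$.
Setting $\e_2=0$, we obtain the lemma.
\end{proof}

\subsection{Comparison with the Jacobian}

Since $p_1=\frac12(a_\perp,a_\perp)+\frac14(y+m\e_1)^2$, we have
$$
v:=\frac{2}{m\e_1}\Bigl(u_1-\tfrac12(a_\perp,a_\perp)-\tfrac14y^2-\tfrac14m^2\e_1^2\Bigr)=y+O(Q).
$$
Thus $1,v$ is a basis of $\Bbbk(a)[[Q]]$ over its even subring.
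We set $\mathcal{S}=\mathcal{A}\oplus\mathcal{A}v$.
Then $\mathcal{S}$ is $Q$-adically complete, and
\begin{equation}\label{e:S}
\mathcal{S}\cap Q^d\,\Bbbk(a)[[Q]]=Q^d\mathcal{S},\qquad\mathcal{S}/Q\mathcal{S}=\mathfrak{o}.
\end{equation}

\begin{prop}\label{p:S}
The series $f=\varrho/\det(\partial u_i/\partial p_j)$ lies in $\mathcal{S}$.
\end{prop}

\begin{proof}
The map $\theta$ is linear over the even subring.
By Lemma \ref{l:cancel}, it maps the ring $\mathcal{A}[u_1,\dots,u_r]$, which contains $v$, into $\mathcal{A}$.
Modulo $(Q,y^2)$ we have $\theta(v)=2\pi|_{y=0}\neq0$ and $\theta(v^2)=0$.
So the Gram matrix of the form $\theta(g_1g_2)$ in the basis $1,v$ is invertible over $\mathcal{A}$.
Consequently, any $g$ with $\theta(g),\theta(gv)\in\mathcal{A}$ lies in $\mathcal{S}$.
This shows that $\mathcal{S}=\mathcal{A}[u_1,\dots,u_r]$.
In particular $\mathcal{S}$ is a ring, and
\begin{equation}\label{e:quad}
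v^2=c_1v+c_0\qquad(c_0,c_1\in\mathcal{A},\ c_1=v+\bar v).
\end{equation}

Let $\theta_0(g)=(g-\bar g)/(v-\bar v)$ be the coefficient of $v$ in $g$.
Since $\theta_0(1)=0$ and $\theta_0(v)=1$, its Gram matrix is also invertible over $\mathcal{A}$.
We have $\theta(g)=\theta_0(\sigma g)$, where
$$
\sigma=\pi\varrho\,\frac{v-\bar v}{y}.
$$
Since $\theta_0(\sigma)$ and $\theta_0(\sigma v)$ lie in $\mathcal{A}$, we get $\sigma\in\mathcal{S}$.

Next, let $\Omega$ be the $\mathcal{S}$-module spanned by $d(y^2)$ and the differentials of the coordinates of $a_\perp$.
Since $u_i\in\mathcal{A}+\mathcal{A}v$, we have $du_i\in\Omega+\mathcal{S}\,dv$.
By \eqref{e:quad}, we have $(v-\bar v)\,dv=v\,dc_1+dc_0\in\Omega$.
Therefore $(v-\bar v)\,du_1\wedge\dots\wedge du_r\in\bigwedge^r\Omega$.
As $\det(\partial p/\partial a)$ is a non-zero constant multiple of $\pi$, this means that
$$
\tau=\pi\det\left(\frac{\partial u_i}{\partial p_j}\right)\frac{v-\bar v}{y}
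$$
lies in $\mathcal{S}$.
Its reduction modulo $Q$ is $2\pi$, a unit of $\mathfrak{o}$.
So $\tau$ is a unit of $\mathcal{S}$, and $f=\sigma/\tau\in\mathcal{S}$.
\end{proof}

\begin{thm}\label{t:main}
We have $F_1=\frac12\log\det(\partial u_i/\partial p_j)$.
\end{thm}

\begin{proof}
Suppose that $f\neq1$, and write $f=1+f_dQ^d+O(Q^{d+1})$ with $d\geqq1$ and $f_d\neq0$.
By Proposition \ref{p:S} and \eqref{e:S}, we have $f_d\in\mathfrak{o}$.
This holds for every $m$, and $f_d$ is Weyl invariant.
So $f_d$ has no pole on any hyperplane $\beta(a)=m\e_1$ with $m\geqq1$.
Away from these hyperplanes, the coefficients of $\varrho$ and $u_i$ are regular invariant functions, hence regular functions of $p$.
Therefore $f_d\in\Bbbk[a]$.

On the other hand, $f_d$ is the coefficient of $Q^d$ in $\log f=2F_1-\log\det(\partial u/\partial p)$.
By Lemma \ref{l:exp}, the series $\e_1F_1$ and $u_i$ are regular at $\e_1=0$, and so is $\e_1f_d$.
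Since $f_d$ is homogeneous of degree $-2hd$, the function $\e_1f_d$ is a polynomial in $(a,\e_1)$ of degree $1-2hd<0$.
This is a contradiction.
\end{proof}

\section{The gravitational couplings}

In this section, we compute the coefficient of $\e_1^2$ in $u_1$ and prove Theorem \ref{t:02}.
We write $\e=\e_1$.

Let $\phi(U)$ be a local inverse of $p:\h\to\C^r$.
We set $\partial_i=\partial/\partial U_i$, and a dot denotes $\partial_r$.
These are invariant rational vector fields on $\h$, with at most simple poles on the mirrors.
The vectors $\partial_i\phi$ and $\nabla p_i$ form dual bases of $\h$.
We set
$$
\nu=\nabla\log\pi^2=\sum_{\beta\in R}\frac{\beta}{\beta(\phi)}.
$$
Under the sign $\CT$, functions of $U$ are evaluated at $U=u+te_r$ and expanded in $\Lambda$.
Note that $t''=t$ and $t'^2=t^2-4\Lambda^2$.
We define $\mathbf{a}(u,\Lambda)=\CT\phi$, so that $\mathbf{a}(u^0,\Lambda)=a$.

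\subsection{The Miura equation to second order}

The system $M_i(\mu)=u_i+\delta_{ir}t$ has a unique formal solution $\mu=\phi+\e\mu_1+\e^2\mu_2+\cdots$.
Treating $t'$ and $t''$ as independent variables, we have
$$
\mu_1=X_1t',\qquad\mu_2=X_2t'^2+Yt''=\Xi\,t'^2+(Yt')',\qquad\Xi=X_2-\dot Y .
$$
The coefficients are $\h$-valued rational functions of $\phi$ with poles only on the mirrors.
The function $\Xi$ is homogeneous of degree $-1-2h$.

We use the following theorem of Terao \cite{Te}.
The module of polynomial vector fields $\zeta$ on $\h$ such that $\beta^3$ divides $\beta(\zeta)$ for all $\beta\in R$ is free, with a homogeneous basis $\zeta_1,\dots,\zeta_r$ whose coefficients have degrees $h+d_i-1$.

\begin{lem}\label{l:Xi}
We have $\Xi=\ddot\nu/24$.
\end{lem}

\begin{proof}
Let $\alpha$ be a simple root and set $b=\alpha(\phi)$.
Let $\mathfrak{r}$ be the ring of $s_\alpha$-invariant rational functions that are regular at the generic point of $b=0$.
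Since $\h/\langle s_\alpha\rangle\to\C^r$ is \'etale there, $\partial_r$ preserves $\mathfrak{r}$.
In particular $b\dot b\in\mathfrak{r}$.

Set $\mathcal{T}=\frac14\alpha(\mu)^2+\frac\e2\alpha(\mu)'$.
Since $W^i\in\mathcal{V}_\alpha$, each $M_i(\mu)$ is a differential polynomial in $\mathcal{T}$ and $\mu_\perp$ over $\C[\e]$.
By the same \'etaleness, we can solve for $\mathcal{T}$ and $\mu_\perp$ order by order in $\e$, with coefficients in $\mathfrak{r}[t',t'',\dots]$.
Hence $\Xi_\perp\in\mathfrak{r}$.

Write $\mathcal{T}=\frac14b^2+\e\mathcal{T}_1+\e^2\mathcal{T}_2+\cdots$, and set
$$
\tilde b=2\sqrt{\mathcal{T}}=b+\e\,\frac{2\mathcal{T}_1}{b}+\e^2\Bigl(\frac{2\mathcal{T}_2}{b}-\frac{2\mathcal{T}_1^2}{b^3}\Bigr)+\cdots.
$$
The Riccati equation $\alpha(\mu)^2+2\e\,\alpha(\mu)'=\tilde b^2$ gives
$$
\alpha(\mu)=\tilde b+\e^2\,\frac{\tilde b'^2}{2\tilde b^3}+\Bigl(-\e\log\tilde b+\e^2\,\frac{\tilde b'}{\tilde b^2}\Bigr)'+O(\e^3).
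$$
Total derivatives do not contribute to $\Xi$.
Therefore
$$
\alpha(\Xi)\in\frac{\dot b^2}{2b^3}+b^{-3}\mathfrak{r}.
$$
On the other hand, $\nu_\perp\in\mathfrak{r}$ and $\alpha(\nu)\in4/b+b\,\mathfrak{r}$.
So $\ddot\nu_\perp\in\mathfrak{r}$ and $\alpha(\ddot\nu)\in12\,\dot b^2/b^3+b^{-3}\mathfrak{r}$.

Thus $\eta=\Xi-\ddot\nu/24$ satisfies $\eta_\perp\in\mathfrak{r}$ and $\alpha(\eta)\in b^{-3}\mathfrak{r}$.
In particular $\eta$ is equivariant under every simple reflection, so the same bounds hold along every mirror.
It follows that each $(\eta,\zeta_i)$ is a polynomial.
Its degree is $d_i-h-2<0$, so it vanishes.
Hence $\eta=0$.
\end{proof}

We have $\CT[X_1t']=0$ and $\CT[\ddot\nu\,t'^2]=-\CT[t\dot\nu]$.
By Lemma \ref{l:Xi}, the condition $\CT\mu=a$ becomes
$$
a=\mathbf{a}(u,\Lambda)-\frac{\e^2}{24}\CT[t\dot\nu]+O(\e^3).
$$
Let $\omega_1,\dots,\omega_r$ be the linear forms on $\h$ dual to $\partial_1\mathbf{a},\dots,\partial_r\mathbf{a}$.
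Solving for $u$, we get
\begin{equation}\label{e:u1}
u_1=u_1^0+\frac{\e^2}{24}\,\omega_1\bigl(\CT[t\dot\nu]\bigr)+O(\e^3).
\end{equation}
Here, and in the rest of the paper, the constant terms and the $\omega_i$ are taken at $u=u^0$.

\subsection{Two identities for the periods}

We set
$$
g_{ij}=(\nabla p_i,\nabla p_j),\qquad\gamma_{ij}=(\nabla p_i,\partial_r\nabla p_j).
$$
The function $\gamma_{ij}$ is invariant and has at most simple poles on the mirrors, so it is a polynomial.
Its degree is $d_i+d_j-2-h<h$, so it is independent of $U_r$.
Hence $g_{ij}$ is affine in $U_r$, as in K.~Saito's theory of flat coordinates (\cite{Sa}).
We have
$$
\dot g_{ij}=\gamma_{ij}+\gamma_{ji},\qquad\gamma_{i1}=\delta_{ir},\qquad
\nabla p_i=\sum_jg_{ij}\,\partial_j\phi,\qquad\partial_r\nabla p_i=\sum_j\gamma_{ji}\,\partial_j\phi .
$$
Ito--Yang \cite{IY} used this structure to derive the Picard--Fuchs equations for $\mathbf{a}$.
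We set $\Pi_i=\CT[t\,\partial_r\nabla p_i]$.
The next lemma is a form of the Riemann bilinear relation.

\begin{lem}\label{l:rec}
We have $\omega_1(\Pi_i)=-2Du^0_i$.
\end{lem}

\begin{proof}
We use two variables $z_1,z_2$ and write $t_k=t(z_k)$.
An argument $z_k$ indicates evaluation at $u^0+t_ke_r$.
We set
\begin{align*}
G_i&=\nabla p_i(z_2)+(t_1-t_2)\,\partial_r\nabla p_i(z_2)
=\sum_j\bigl(g_{ij}(u^0)+t_1\gamma_{ji}+t_2\gamma_{ij}\bigr)\,\partial_j\phi(z_2),\\
K_i&=\frac{z_1z_2}{(z_1-z_2)^2}\bigl(G_i-\nabla p_i(z_1)\bigr).
\end{align*}
By Taylor's formula, $G_i-\nabla p_i(z_1)$ is divisible by $(t_1-t_2)^2$.
So $K_i$ is a Laurent polynomial in $z_1,z_2$ at each order in $\Lambda$.

We compute its constant term in $z_2$ by expanding the prefactor as $\sum_{n\geqq1}n(z_2/z_1)^n$.
The term $\nabla p_i(z_1)$ does not contribute, and $G_i$ involves only $z_1^{-1},1,z_1$.
So the result has no positive powers of $z_1$, and its constant term is $\Lambda\CT[z\,\partial_r\nabla p_i]=\frac12\Pi_i$.
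The expansion in $z_1/z_2$ shows that it has no negative powers either.
Thus the constant term of $K_i$ in $z_2$ is $\frac12\Pi_i$.

The tensor $\sum_i\partial_i\phi\otimes\nabla p_i$ is constant and symmetric.
By the second expression for $G_i$, the tensor $\sum_i\partial_i\phi(z_1)\otimes K_i$ is therefore invariant under the simultaneous exchange of the two variables and of the two factors.
So its constant term $\frac12\sum_i\partial_i\mathbf{a}\otimes\Pi_i$ is symmetric, which gives $\omega_1(\Pi_i)=\omega_i(\Pi_1)$.

Finally, $\Pi_1=\CT[t\dot\phi]=\Lambda\,\partial\mathbf{a}/\partial\Lambda$.
Applying $D$ to $\mathbf{a}(u^0,\Lambda)=a$, we get $\frac12\Pi_1+\sum_k(Du^0_k)\,\partial_k\mathbf{a}=0$.
Hence $\omega_i(\Pi_1)=-2Du_i^0$.
\end{proof}

\begin{lem}\label{l:disc}
We have $\omega_1\bigl(\CT[t\dot\nu]\bigr)=-D\log\Delta(u^0,\Lambda)$.
\end{lem}

\begin{proof}
The function $(\nu,\nabla p_k)=\sum_ig_{ik}\,\partial_i\log\delta$ is an invariant polynomial of degree $d_k-2$.
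It is thus independent of $U_r$, and we may evaluate it at $u^0\pm2\Lambda e_r$.
Set
$$
\lambda_i^\pm=(\partial_i\log\delta)(u^0\pm2\Lambda e_r),\qquad\psi^\pm=\sum_{i,k}\lambda_i^\pm\,\dot g_{ik}\,\partial_k\phi .
$$
Since $g_{ik}$ is affine in $U_r$, we obtain at $U=u^0+te_r$
$$
\nu=\sum_{i,k}\lambda_i^\pm\,g_{ik}(u^0\pm2\Lambda e_r)\,\partial_k\phi
=\sum_i\lambda_i^\pm\,\nabla p_i-(t\mp2\Lambda)\,\psi^\pm .
$$
We differentiate in $t$, multiply by $t\pm2\Lambda$, and take the constant term.
Since $(t^2-4\Lambda^2)\dot\psi^\pm+t\psi^\pm=(t'\psi^\pm)'$ has no constant term, we get
\begin{align*}
\CT[(t\pm2\Lambda)\dot\nu]
&=\sum_i\lambda_i^\pm\Pi_i\pm2\Lambda\CT\Bigl[\sum_i\lambda_i^\pm\,\partial_r\nabla p_i-\psi^\pm\Bigr]\\
&=\sum_i\lambda_i^\pm\Pi_i\mp2\Lambda\sum_{i,k}\lambda_i^\pm\gamma_{ik}\,\partial_k\mathbf{a}.
\end{align*}
We average over the two signs and apply $\omega_1$.
By Lemma \ref{l:rec} and $\gamma_{i1}=\delta_{ir}$,
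$$
\omega_1\bigl(\CT[t\dot\nu]\bigr)=-\sum_i(\lambda_i^++\lambda_i^-)\,Du_i^0-\Lambda(\lambda_r^+-\lambda_r^-).
$$
Since $D(2\Lambda)=\Lambda$, the right hand side is $-D\log\Delta(u^0,\Lambda)$.
\end{proof}

\subsection{The formulas for $A$ and $B$}

\begin{thm}\label{t:AB}
In the expansion \eqref{e:AB}, we have $H=0$ and
$$
A^{\rm inst}=\frac12\log\det\left(\frac{\partial u^0_i}{\partial p_j}\right),\qquad
B^{\rm inst}=\frac18\log\frac{\Delta(u^0,\Lambda)}{\pi(a)^4}.
$$
\end{thm}

\begin{proof}
Comparing \eqref{e:NS} with \eqref{e:AB}, we have
$$
F=F_0-\e_1H-\frac{\e_1^2}{3}B^{\rm inst}+O(\e_1^3),\qquad F_1=\frac{H}{\e_1}+A^{\rm inst}+O(\e_1).
$$
By Theorem \ref{t:main}, the second equality gives $H=0$ and the formula for $A^{\rm inst}$.
By Proposition \ref{p:u}, \eqref{e:u1} and Lemma \ref{l:disc}, the first gives
$$
DB^{\rm inst}=\frac18\,D\log\Delta(u^0,\Lambda).
$$
At $Q=0$ we have $B^{\rm inst}=0$ and $\Delta=\pi(a)^4$.
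This proves the formula for $B^{\rm inst}$.
\end{proof}

\end{document}
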